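\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Frobenius summands and rational connectedness]
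{Frobenius summands in large characteristic and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal complex projective variety of dense finite $F$-representation type is rationally connected. Locally, we show that a normal variety of this type has a small and klt log canonical model, and hence has rational singularities wherever it is Cohen--Macaulay. Nothing is assumed on the dimension or on the canonical class. As an application, we answer the Cohen--Macaulay question of Singh and Watanabe for cones over sufficiently positive polarizations of smooth varieties. The proofs use the recent log abundance theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are quasi-projective, and they are defined over $\bC$ unless they are obtained by reduction modulo $p$. In characteristic $p$ we write $F$ for the absolute Frobenius and put $q=p^e$.

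On a toric variety of characteristic $p$, all the sheaves $F^e_*\cO$ are built from finitely many rank one sheaves. Following Smith and Van den Bergh \cite{SVdB97}, we say that a variety over a finite field has \emph{finite $F$-representation type} (FFRT) if there are coherent sheaves $M_1,\dots,M_N$ such that every $F^e_*\cO$ is a direct sum of copies of them. For affine varieties this is the usual FFRT property of the coordinate ring. For projective varieties it is also called global FFRT \cite{Hara15}.

A complex variety $X$ has a model over a finitely generated subring $A\subset \bC$. We say that $X$ is of \emph{dense FFRT type} if the fibre $X_\mu$ has FFRT for a dense set of closed points $\mu\in\Spec A$.

In one fixed characteristic, FFRT allows bad singularities. The surface $x^2+y^3+z^7=0$ is not log canonical, and yet it has FFRT for $p=2,3,7$ \cite{Shibuta11}. Singh and Watanabe constructed normal rings with FFRT which are not Cohen--Macaulay. They asked whether a normal graded domain of \emph{dense} FFRT type must be Cohen--Macaulay, or even $F$-regular \cite[Section 5]{SW24}. A related question is raised in the last section of \cite{Mallory23}. The known obstructions to FFRT concern abelian varieties \cite{ST16}, graded surface singularities \cite{HO20}, and Gorenstein cones over certain Calabi--Yau varieties and complete intersections \cite{Mallory23}.

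In this note we give restrictions which hold for all normal varieties. The first one is local. We stress that $K_X$ is not assumed to be $\bQ$-Cartier, and that no algebra attached to it is assumed to be finitely generated.

\begin{theorem}\label{t-local}
Let $X$ be a normal variety of dense FFRT type. Then the log canonical model $X^c\to X$ of $(X,0)$ (see \eqref{d-good}) contracts no divisor, and $X^c$ is klt.
\end{theorem}

If $K_X$ happens to be $\bQ$-Cartier, this says that $X$ is klt. In general it shows that the Cohen--Macaulay question is really a question about rational singularities.

\begin{corollary}\label{c-rational}
Let $X$ be a normal variety of dense FFRT type and $g\colon W\to X$ a resolution. Then $g_*\omega_W=\omega_X$. In particular, $X$ has rational singularities on its Cohen--Macaulay locus.
\end{corollary}

Our main result is global.

\begin{theorem}\label{t-global}
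A normal projective variety of dense FFRT type is rationally connected.
\end{theorem}

This cannot be proved by producing rational curves on the reductions, since a non-uniruled variety may become unirational modulo infinitely many primes (see \eqref{e-fermat}). For graded rings we obtain the following.

\begin{corollary}\label{c-graded}
Let $R$ be a finitely generated normal $\mathbb{N}$-graded domain with $R_0=\bC$ and $\dim R\ge 2$. Assume that $R$ is of dense FFRT type.
\begin{enumerate}
\item $\Proj R$ is rationally connected.
\item If $R$ is Cohen--Macaulay away from the vertex, for instance if the singularity is isolated, then the Veronese subring $R^{(m)}$ has rational singularities for all sufficiently large and divisible $m$.
\item If $R=\bigoplus_{j\ge0} H^0(V,jL)$, where $V$ is smooth and projective, $L$ is ample and $L-K_V$ is nef and big, then $R$ itself has rational singularities. In particular it is Cohen--Macaulay.
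\end{enumerate}
\end{corollary}

We do not settle the questions of Singh and Watanabe in full. For an arbitrary ample $L$ on a smooth $V$, what remains of the Cohen--Macaulay question is the vanishing of $H^i(V,jL)$ for $i>0$ and small $j>0$.

The link between FFRT and differential operators goes back to \cite{SVdB97} and \cite{TT08}. Excluding operators of negative degree on a cone by means of their symbols is an idea from \cite{BGG72} and \cite{Hsiao15}, and Mallory \cite{Mallory23} combined it with strong semistability to obstruct FFRT. We carry out such an argument along all exceptional divisors of a good minimal model at once. A theorem of Mehta and Ramanathan \cite{MR83} lets us do so without any ordinarity assumption. Theorem \ref{t-global} then follows by pushing Frobenius summands through the minimal model program (MMP).

Good minimal models are supplied by the log abundance theorem of the recent preprint \cite{OpenAI26}. It enters only through Theorem \ref{t-gmm}, and it is the only input which has not appeared in print.

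\section{Log canonical models and Frobenius summands}

A statement holds for \emph{general} $\mu$ if it holds for all closed points of a dense open subset of $\Spec A$. We enlarge $A$ freely. This is harmless, because FFRT is preserved by extensions of finite fields. Note also that FFRT passes to open subsets.

\begin{definition}\label{d-good}
Let $X$ be a normal variety. A \emph{good model} of $X$ is a projective birational morphism $\pi\colon Y\to X$ such that, if $E=\sum E_i$ is the sum of all $\pi$-exceptional prime divisors, then
\begin{enumerate}
\item $(Y,E)$ is $\bQ$-factorial and dlt,
\item $K_Y+E$ is semi-ample over $X$.
\end{enumerate}
We denote by $h\colon Y\to X^c$ the birational contraction over $X$ defined by $K_Y+E$. Then $X^c$ is the \emph{log canonical model} of $(X,0)$, and it does not depend on $Y$ \cite[2.1, 2.3]{OX12}.
\end{definition}

When $K_X$ is $\bQ$-Cartier, a good model is constructed by Odaka and Xu in the proof of \cite[1.1]{OX12}. In general we use the following.

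\begin{theorem}\label{t-gmm}
Let $(W,\Delta)$ be a projective $\bQ$-factorial dlt pair with rational coefficients such that $K_W+\Delta$ is pseudo-effective. Then a $(K_W+\Delta)$-MMP with scaling of an ample divisor ends with a model on which the log canonical divisor is semi-ample.
\end{theorem}

Indeed, \cite{OpenAI26} proves non-vanishing for smooth projective varieties, and the semi-ampleness of nef log canonical divisors of projective lc pairs with rational boundary. Non-vanishing gives minimal models by \cite{Hashizume18}, and then the MMP with scaling terminates by \cite[4.1]{Birkar12}.

\begin{lemma}\label{l-exist}
Every normal variety $X$ has a good model.
\end{lemma}

\begin{proof}
We may assume that $X$ is projective, of dimension $n$. Let $g\colon W\to X$ be a log resolution with reduced exceptional divisor $E_W$. Choose a very ample divisor $L$ on $X$ such that $K_W+E_W+(2n+1)g^*L$ is big. Represent $(2n+1)g^*L$ by a general effective $\bQ$-divisor and apply \eqref{t-gmm}. Extremal rays of dlt pairs have length at most $2n$, so each step is trivial on the pull-back of $L$. Hence this is a $(K_W+E_W)$-MMP over $X$, and its output is a good model.
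\end{proof}

The next statement is the heart of the paper.

\begin{proposition}\label{p-key}
Let $\pi\colon Y\to X$ be a good model. The following holds for general $\mu$ and all $e$. Let $K$ be the function field of $Y_\mu$. Let $P\colon K\to K$ be a $K^q$-linear map which preserves the local ring of every prime divisor of $Y_\mu$ not contained in $E_\mu$. Then
$$\ord_{E_{i,\mu}}(Pg)\ge \ord_{E_{i,\mu}}(g)\qquad\text{for all $i$ and all $g\in K$.}$$
\end{proposition}

We first list the results on slope stability which we need. In (S1)--(S3) the ground field is algebraically closed of characteristic $0$. Slopes with respect to a nef and big divisor $H$ on a $d$-fold are computed with $H^{d-1}$.

\begin{enumerate}
\item[(S1)] Let $(S,D)$ be a projective log smooth pair with $D$ reduced and $K_S+D$ pseudo-effective. Then every torsion-free quotient of $\Omega^1_S(\log D)$ has non-negative degree on every movable curve class \cite{CP19}.
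\item[(S2)] Let $(G,\Delta)$ be a projective lc pair with $K_G+\Delta$ nef and big. Then its orbifold cotangent sheaf, viewed on an adapted Galois cover, is semistable with respect to the pull-back of $K_G+\Delta$ \cite{GT22}.
\item[(S3)] On a polarized normal projective variety, the Harder--Narasimhan filtration of a torsion-free sheaf restricts to the Harder--Narasimhan filtration on a general complete intersection curve of large degree \cite{Flenner84}. A bundle on a smooth projective curve is ample if its minimal slope is positive \cite{Hartshorne71}.
\item[(S4)] Let $S$ be a smooth projective variety over an algebraically closed field of characteristic $p$, and let $H$ be nef and big. If $\Omega^1_S$ has no subsheaf of positive slope, then semistable sheaves are strongly semistable \cite{MR83}. Tensor products of strongly semistable bundles are strongly semistable \cite{RR84}. For nef polarizations, see \cite[Section 6]{Langer04}.
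\end{enumerate}

Fix a good model and put $n=\dim Y$. Each $E_i$ is normal. Outside a subset of codimension at least two in $E_i$, the pair $(Y,E)$ is either simple normal crossing along $E_i$, or \'etale locally isomorphic to
$$\bigl(\mathbb{A}^2_{xy}/\tfrac1m(1,a),\,(x=0)\bigr)\times\mathbb{A}^{n-2},\qquad \gcd(a,m)=1;$$
see \cite[16.6]{Kollar92} and \cite[9.3]{GKKP11}. Write $(K_Y+E)|_{E_i}=K_{E_i}+\Delta_i$. Then $(E_i,\Delta_i)$ is lc, and $\Delta_i$ has coefficient $1$ along the double locus of $E$ and coefficient $1-\frac1m$ along the quotient singularities.

Choose an open set $Y^\circ\subset Y$ which contains all points of codimension at most one of every $E_i$, is smooth away from $E$, and is of the above form along $E$. Let $\cY\to Y^\circ$ be the smooth Deligne--Mumford stack which is an isomorphism over the smooth locus \cite[2.8]{Vistoli89}. The preimage $\cE=\sum\cE_i$ of $E$ is a simple normal crossing divisor, and $\cE_i$ is the root stack of $E_i\cap Y^\circ$ determined by the fractional part of $\Delta_i$. Put
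$$\cV=\Omega^1_{\cY}(\log \cE).$$

Semipositivity is not preserved by reduction modulo $p$. So we test $\cV$ on subvarieties of $\cE_i$ on which it is semipositive for a reason that is preserved.

\begin{lemma}\label{l-test}
For each $i$ there are an algebraically closed field $\bK\supset\bC$, a smooth projective $\bK$-variety $S$ of dimension $d\ge1$, a big and base point free divisor $H$ on $S$, a vector bundle $\cF$ on $S$, an open set $U\subset S$ and a $\bC$-morphism $\varphi\colon U\to\cY$ with the following properties.
\begin{enumerate}
\item $\varphi$ sends the generic point of $U$ to the generic point of $\cE_i$. The induced map $U\to Y_{\bK}$ is quasi-finite, and $U\to X_{\bK}$ is constant.
\item $U$ contains a smooth irreducible projective curve $C$ which is a complete intersection of $d-1$ members of $|H|$.
\item $\varphi^*\cV$ has a filtration by subbundles, each of whose quotients is $\cO_U$ or $\cF|_U$.
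\item One of the following holds:
\begin{enumerate}
\item[(a)] $\cF=\Omega^1_S(\log D)$ for a reduced simple normal crossing divisor $D$, and $\cF|_C$ is semistable of degree $0$;
\item[(b)] $S=C$ and $\cF$ is ample.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ contracts $E_i$, let $E_i\to T$ be the Stein factorization of $h|_{E_i}$. Otherwise, let it be the Stein factorization of $\pi|_{E_i}$. Let $(G,\Delta)$ be the geometric generic fibre of $(E_i,\Delta_i)\to T$. It is a projective lc pair of positive dimension. In the first case $K_G+\Delta\sim_{\bQ}0$, and in the second case $K_G+\Delta$ is nef and big.

Let $\cG$ be the geometric generic fibre of $\cE_i\to T$. It is a smooth root stack over an open subset of $G$ whose complement has codimension at least two. With logarithmic poles taken along the other components of $\cE$, the residue map and generic smoothness give exact sequences of vector bundles
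\begin{gather*}
0\to\Omega^1_{\cE_i}(\log)\to \cV|_{\cE_i}\to\cO_{\cE_i}\to0,\\
0\to\cO_{\cG}^{\oplus\dim T}\to\Omega^1_{\cE_i}(\log)|_{\cG}\to\Omega^1_{\cG}(\log)\to0 .
\end{gather*}
So (3) holds as soon as $\varphi$ factors through $\cG$ and $\cF|_U$ is the pull-back of $\Omega^1_{\cG}(\log)$. The latter is the orbifold cotangent sheaf of $(G,\Delta)$.

Assume $K_G+\Delta\sim_{\bQ}0$, and let $\rho\colon G'\to G$ be the index one cover of the pair. It has ramification index $m$ along the components of $\Delta$ with coefficient $1-\frac1m$, and it is unramified at all other points of codimension one. Thus $\rho^*(K_G+\Delta)=K_{G'}+D'$, where $D'$ is reduced and $(G',D')$ is lc. Moreover, $\rho$ lifts to an \'etale map $U\to\cG$ on an open set $U\subset G'$ whose complement has codimension at least two.

Let $S\to G'$ be a log resolution which is an isomorphism over $U$. Let $D$ be the birational transform of $D'$ plus the reduced exceptional divisor, and let $H$ be the pull-back of a very ample divisor on $G'$. Then $K_S+D$ is $\bQ$-linearly equivalent to an effective exceptional divisor. So $\cF=\Omega^1_S(\log D)$ has $H$-slope $0$, and it is semistable by (S1). After replacing $H$ by a multiple, (S3) applied on $G'$ gives a curve $C\subset U$ as in (a).

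Assume that $K_G+\Delta$ is nef and big. Let $\rho\colon G'\to G$ be an adapted Galois cover. It lifts to $\cG$ outside a subset of codimension at least two. Let $\cF'$ be the reflexive extension of the pull-back of $\Omega^1_{\cG}(\log)$, and put $N=\rho^*(K_G+\Delta)$. We have $c_1(\cF')=N$, so by (S2) the sheaf $\cF'$ is semistable of positive slope with respect to $N$.

Let $L$ be ample on $G'$. The slopes of the quotients of $\cF'$ with respect to each of the classes $N^jL^{\dim G-1-j}$ are bounded below. Hence the minimal slope of $\cF'$ with respect to the ample class $N+\epsilon L$ is positive for small rational $\epsilon>0$. By (S3), $\cF'$ is ample on a general complete intersection curve of large degree. We take for $S=U=C$ the geometric generic member of this family of curves, enlarging $\bK$ accordingly. This gives (b).

In both cases (1) and (2) hold by construction.
\end{proof}

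For a divisor $\Theta$ on $Y$ we write $\Theta\cdot\gamma_i$ for the degree of its pull-back to the curve $C$ attached to $E_i$. If $\Theta$ is effective and does not contain $E_i$, then $\Theta\cdot\gamma_i\ge0$ by (1) and (2).

\begin{lemma}\label{l-neg}
If $\Theta=\sum w_jE_j$ satisfies $\Theta\cdot\gamma_i\ge0$ for all $i$, then $w_j\le0$ for all $j$.
\end{lemma}

\begin{proof}
Let $L$ be $\pi$-ample. As $\pi$ is birational, $-L$ is linearly equivalent over $X$ to an effective divisor. Write this divisor as $\Gamma+\Gamma'$, where $\Gamma=\sum a_jE_j$ and $\Gamma'$ contains no $E_j$. Then
$$\Gamma\cdot\gamma_i=-L\cdot\gamma_i-\Gamma'\cdot\gamma_i<0$$
for all $i$. In particular all $a_i$ are positive.

Suppose that $t=\max_j w_j/a_j$ is positive and is attained at $j=i$. Then $t\Gamma-\Theta$ is effective and does not contain $E_i$, while $(t\Gamma-\Theta)\cdot\gamma_i<0$. This is a contradiction.
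\end{proof}

\begin{proof}[Proof of \eqref{p-key}]
\emph{Step 1: spreading out.} Choose $A$ so that $Y$, $\cY$ and $\cE$ are defined over it. For general $\mu$, the varieties $Y_\mu$ and $E_{i,\mu}$ are normal and geometrically irreducible, $(\cY_\mu,\cE_\mu)$ is a simple normal crossing pair, and $\cY_\mu\to Y^\circ_\mu$ is an isomorphism in codimension one.

For each $i$, the data of \eqref{l-test} are defined over a finitely generated $A$-subalgebra $B\subset\bK$. Ampleness and semistability of bundles on curves are open conditions. So after localizing $B$, the following holds at every geometric point $b$ of $\Spec B$: the variety $S_b$ is smooth and irreducible, $H_b$ is big and base point free, conditions (2)--(4) hold, and $\varphi_b^*\cO(\cE_j)$ has degree $E_j\cdot\gamma_i$ on $C_b$.

By (1), the map $U_B\to E_{i,A}$ is dominant, so its image contains a dense open set. Hence, for general $\mu$ and any proper closed subset of $E_{i,\mu}$, there is a geometric point $b$ over $\mu$ such that the image of $U_b$ is not contained in that subset. We fix such a $\mu$.

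\emph{Step 2: if $\mathcal{L}$ is a line bundle on $U_b$ and $(\varphi_b^*\cV)^{\otimes k}\to\mathcal{L}$ is a non-zero map, then $\deg\mathcal{L}|_{C_b}\ge0$.}

By (3), there is a non-zero map $\cF_b^{\otimes l}|_{U_b}\to\mathcal{L}$ for some $l\ge0$. In case (b), the bundle $\cF_b^{\otimes l}$ is nef, and the claim follows.

In case (a), the bundle $\cF_b$ is semistable on $C_b$. It is therefore semistable on the general complete intersection of $d-1$ members of $|H_b|$, and so it is $H_b$-semistable of slope $0$. Since $\Omega^1_{S_b}\subset\cF_b$, the sheaf $\Omega^1_{S_b}$ has no subsheaf of positive slope. By (S4), $\cF_b^{\otimes l}$ is semistable of slope $0$. Extend $\mathcal{L}$ to a line bundle $\bar{\mathcal{L}}$ on $S_b$, twisting by the divisors in $S_b\setminus U_b$ until the map extends. Then
$$\deg\mathcal{L}|_{C_b}=\bar{\mathcal{L}}\cdot H_b^{d-1}\ge0.$$

\emph{Step 3: logarithmic operators.} Let $\cD$ be the sheaf of differential operators on $\cY_\mu$ which preserve $\cO(\sum a_j\cE_{j,\mu})$ for all integers $a_j$. Divided powers are allowed, and we regard $\cD$ as a left $\cO$-module. Take an \'etale chart with coordinates $x_1,\dots,x_n$ in which $\cE_\mu=(x_1\cdots x_r=0)$, and put
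$$\delta^{[\alpha]}=x_1^{\alpha_1}\cdots x_r^{\alpha_r}\,\partial_1^{[\alpha_1]}\cdots\partial_n^{[\alpha_n]},
\qquad \partial_j^{[a]}x_j^m=\binom{m}{a}x_j^{m-a}.$$
An operator $\sum c_\alpha\delta^{[\alpha]}$ with rational coefficients lies in $\cD$ if and only if all $c_\alpha$ are regular. This is seen by applying it to the monomials $x^\beta$ and using induction on $|\beta|$. So $\cD$ is locally free on the $\delta^{[\alpha]}$. Their symbols are dual to the monomials in $dx_1/x_1,\dots,dx_r/x_r,dx_{r+1},\dots,dx_n$. Thus the order filtration of $\cD$ has graded pieces $(\Sym^k\cV)^\vee$.

Now let $P\ne0$ be as in the statement. It is a differential operator on $K$, and it extends uniquely to the function field of each \'etale chart of $\cY_\mu$. There it preserves the local rings of all prime divisors outside $\cE_\mu$, so its coefficients have poles only along $\cE_\mu$.

Let $w_i\in\bZ$ be the largest pole order along $\cE_{i,\mu}$ of the coefficients of $P$ in the basis $\delta^{[\alpha]}$, and put $\Theta=\sum w_iE_i$. Then $P$ is a global section of $\cO(\Theta)\otimes\cD$ on $\cY_\mu$ which does not vanish identically on any $\cE_{i,\mu}$.

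\emph{Step 4: conclusion.} Fix $i$. By Step 1 we can choose $b$ over $\mu$ such that $\varphi_b^*P\ne0$. The leading term of this section for the order filtration is a non-zero map
$$\Sym^k\varphi_b^*\cV\longrightarrow\varphi_b^*\cO(\Theta)$$
for some $k\ge0$. The symmetric power is a quotient of the tensor power, so Step 2 gives $\Theta\cdot\gamma_i\ge0$.

This holds for every $i$, so all $w_i$ are non-positive by \eqref{l-neg}. Hence $P$ is a section of $\cD$. At the generic point of $E_{i,\mu}$ it therefore preserves every fractional ideal, which is the assertion.
\end{proof}

A valuation respected by all endomorphisms of $F^e_*\cO$ bounds the multiplicities of the summands.

\begin{lemma}\label{l-mult}
Let $Z$ be a variety of dimension $n$ over a finite field, and let $v$ be a divisorial valuation of its function field $K$. Assume that $v(Pg)\ge v(g)$ for all $g\in K$ and all endomorphisms $P$ of $F^e_*\cO_Z$. If $M\neq0$ and $M^{\oplus a}$ is a direct summand of $F^e_*\cO_Z$, then $a\le q^{n-1}$.
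\end{lemma}

\begin{proof}
Choose a non-zero element of the generic stalk of $M$, and let $g_1,\dots,g_a\in K$ be its copies. The matrix units give endomorphisms $P_{jl}$ which send $g_l$ to $g_j$ and kill the other $g_m$. Applying the hypothesis to $P_{jl}$ shows that all $v(g_j)$ are equal. Applying it to the projections $P_{jj}$ shows that
$$v\Bigl(\sum_j c_j^qg_j\Bigr)=\min_j v(c_j^qg_j)\qquad\text{for all }c_j\in K.$$
So the residues of $g_1/g_1,\dots,g_a/g_1$ in the residue field $\kappa$ of $v$ are linearly independent over $\kappa^q$. The field $\kappa$ is finitely generated of transcendence degree $n-1$ over a finite field. Hence $a\le[\kappa:\kappa^q]=q^{n-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{t-local}]
Let $\pi\colon Y\to X$ be a good model, and suppose $E\ne0$. Choose a general $\mu$ such that $X_\mu$ has FFRT. Write $F^e_*\cO_{X_\mu}=\bigoplus_j M_j^{\oplus a_{j,e}}$, where the non-zero sheaves $M_1,\dots,M_N$ do not depend on $e$.

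The prime divisors of $Y_\mu$ outside $E_\mu$ are prime divisors of $X_\mu$. So \eqref{p-key} applies to every endomorphism of $F^e_*\cO_{X_\mu}$, and \eqref{l-mult} gives
$$q^n=\sum_j a_{j,e}\rk M_j\le q^{n-1}\sum_j\rk M_j .$$
This fails for large $e$.

Therefore $E=0$, that is, $\pi$ is small and $Y$ is klt. Since $K_Y=h^*K_{X^c}$, the same holds for $X^c$.
\end{proof}

\begin{proof}[Proof of \eqref{c-rational}]
The sheaf $g_*\omega_W$ does not depend on the resolution, so we may assume that $g$ factors through $X^c$. As $X^c$ is klt, it has rational singularities, and $\omega_W$ pushes forward to $\omega_{X^c}$. As $X^c\to X$ is small, $\omega_{X^c}$ pushes forward to $\omega_X$. The last assertion is Kempf's criterion \cite[5.12]{KM98}.
\end{proof}

\section{Rational connectedness}

We now turn to projective varieties. Recall that a birational map is a \emph{birational contraction} if its inverse contracts no divisor.

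\begin{lemma}\label{l-descent}
Let $V$ and $Z$ be normal projective varieties. Assume that there is a birational contraction $V\dashrightarrow Z$, or a morphism $f\colon V\to Z$ with $f_*\cO_V=\cO_Z$. If $V$ is of dense FFRT type, then so is $Z$.
\end{lemma}

\begin{proof}
Either hypothesis persists for general $\mu$. Write $F^e_*\cO_{V_\mu}=\bigoplus M_j^{\oplus a_{j,e}}$, where every $M_j$ occurs for some $e$.

In the second case, applying $f_*$ gives $F^e_*\cO_{Z_\mu}=\bigoplus (f_*M_j)^{\oplus a_{j,e}}$.

In the first case, there is an open subset $\iota\colon Z^\circ\hookrightarrow Z_\mu$ which is also an open subset of $V_\mu$ and whose complement in $Z_\mu$ has codimension at least two. By normality,
$$F^e_*\cO_{Z_\mu}=\bigoplus \iota_*(M_j|_{Z^\circ})^{\oplus a_{j,e}}.$$
The sheaves on the right are coherent, being summands of coherent sheaves.
\end{proof}

\begin{lemma}\label{l-minimal}
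Let $Z$ be a projective $\bQ$-factorial klt variety of dimension $d\ge1$ with $K_Z$ semi-ample. Then $Z_\mu$ does not have FFRT for general $\mu$.
\end{lemma}

\begin{proof}
Let $L=\cO_Z(D)$ be very ample, with $D$ effective. Put $Y=\Spec_Z\bigoplus_{m\ge0}L^m$ and let $E$ be the zero section. The pair $(Y,E)$ is $\bQ$-factorial and plt, and $K_Y+E$ is the pull-back of $K_Z$. So $Y$ is a good model of the affine cone over $(Z,L)$. Take a general $\mu$, so that \eqref{p-key} holds for this model. We drop $\mu$ from the notation.

Suppose that $Z$ has FFRT, with summands $M_1,\dots,M_N$. Choose $k$ and $r$ such that every $M_j$ is a quotient of $(L^{-k})^{\oplus r}$. Then
$$\dim\Hom(M_j,F^e_*\cO_D)\le r\cdot h^0(D,L^{qk}|_D)=O(q^{d-1}).$$
By counting ranks, for each $e$ some $M=M_j$ occurs in $F^e_*\cO_Z$ at least $q^d/\sum_l\rk M_l$ times. So for large $e$, a non-zero linear combination of the inclusions $M\to F^e_*\cO_Z$ becomes zero in $F^e_*\cO_D$. It therefore takes values in $F^e_*L^{-1}$. Composing it with a projection onto $M$, we get a non-zero map
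$$\psi\colon F^e_*\cO_Z\longrightarrow F^e_*L^{-1}.$$

Tensoring $\psi$ with $L^m$ gives maps $F^e_*L^{qm}\to F^e_*L^{qm-1}$. Define an endomorphism $P$ of $\bigoplus_{j\in\bZ}L^j$ by these maps in the degrees divisible by $q$, and by zero in the other degrees. Then $P$ is linear over $q$-th powers, so it is an endomorphism of $F^e_*\cO_{Y\setminus E}$. But $\ord_E$ takes the value $j$ on non-zero local sections of $L^j$, so $P$ lowers $\ord_E$. This contradicts \eqref{p-key}.
\end{proof}

\begin{proof}[Proof of \eqref{t-global}]
Let $V$ be a normal projective variety of dense FFRT type. We use induction on $\dim V$, the case of a point being trivial.

Let $V_1\to V$ be a good model. By the proof of \eqref{t-local}, it is small and $V_1$ is $\bQ$-factorial and klt. In particular $V\dashrightarrow V_1$ is a birational contraction, and $V_1$ is of dense FFRT type by \eqref{l-descent}.

Suppose that $K_{V_1}$ is pseudo-effective. Then \eqref{t-gmm} gives a birational contraction onto a $\bQ$-factorial klt variety with semi-ample canonical divisor. This variety is of dense FFRT type by \eqref{l-descent}, which contradicts \eqref{l-minimal}.

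So $K_{V_1}$ is not pseudo-effective. By \cite[1.3.3]{BCHM10}, there are a birational contraction $V_1\dashrightarrow V_2$ and a Mori fibre space $V_2\to Z$. By \eqref{l-descent} the variety $Z$ is of dense FFRT type, and so it is rationally connected by induction. The general fibre of $V_2\to Z$ is a klt Fano variety, which is rationally connected by \cite{Zhang06}. Hence $V_2$, and with it $V$, is rationally connected by \cite{GHS03}.
\end{proof}

\begin{proof}[Proof of \eqref{c-graded}]
Put $V=\Proj R$. We first check that $V_\mu$ has FFRT whenever $R_\mu$ does.

Give $F^e_*R_\mu$ its natural grading by $\frac1q\bZ$. By \cite[Lemma 2.2]{Mallory23}, there are finitely many indecomposable graded modules $M_j$ such that every $F^e_*R_\mu$ is a direct sum of shifts $M_j(\beta)$ with $\beta\in\bQ$. The degrees of an indecomposable module lie in one coset of $\bZ$, so we may assume that each $M_j$ is $\bZ$-graded.

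If $R_\mu$ is generated by elements of degrees $d_1,\dots,d_s$, then $F^e_*R_\mu$ is generated in degrees between $0$ and $\sum d_l$. Hence the shifts $\beta$ are bounded independently of $e$. The sheaf $F^e_*\cO_{V_\mu}$ is obtained by taking the degree zero parts of the homogeneous localizations of $F^e_*R_\mu$. Only integral shifts contribute to it, and there are finitely many of these. So $V$ is of dense FFRT type, and (1) follows from \eqref{t-global}.

For (2) and (3) we use the following criterion \cite[3.13]{Kollar13}. If $V$ has rational singularities and $L$ is an ample Cartier divisor, then $\bigoplus_j H^0(V,jL)$ has rational singularities if and only if $H^i(V,jL)=0$ for all $i>0$ and $j\ge0$.

In (2), the complement of the vertex has rational singularities by \eqref{c-rational}. So does its quotient $V$, by \cite{Boutot87}. Since $V$ is rationally connected, $H^i(V,\cO_V)=0$ for $i>0$. For $m$ sufficiently large and divisible, $R^{(m)}$ is the section ring of an ample Cartier divisor whose positive multiples have no higher cohomology. So the criterion applies.

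In (3), the vanishing for $j=0$ follows from (1). For $j>0$ the divisor $jL-K_V$ is nef and big, and we apply the Kawamata--Viehweg vanishing theorem.
\end{proof}

The last example shows that \eqref{t-global} is not obtained by applying \eqref{t-local} to the cone, and that rational connectedness cannot be read off from the reductions.

\begin{example}\label{e-fermat}
Let $S\subset\mathbb{P}^3$ be the Fermat quartic and put $V=\mathbb{P}^1\times S$. Let $X$ be the affine cone over $V$ with respect to $\cO(1,1)$.

The total space $Y$ of $\cO_S(-1)^{\oplus2}$ is a small resolution of $X$. Its canonical bundle is the pull-back of $\cO_S(2)$, which is ample over $X$. So $X^c=Y$, and $X$ satisfies the conclusion of \eqref{t-local}. On the other hand $H^2(V,\cO_V)\ne0$, so $X$ is not Cohen--Macaulay.

For $p\equiv3\pmod4$ the reduction of $S$ is unirational \cite{Shioda74}, and hence so is the reduction of $V$. Nevertheless $V$ is not rationally connected. By \eqref{c-graded}, only finitely many reductions of $X$ have FFRT.
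\end{example}

\end{document}
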